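\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{defi}{Definition}
\newtheorem*{cor}{Corollary}
\newtheorem*{prop}{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\inner}[2]{\left\langle #1,\,#2\right\rangle}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}

\centerline{\LARGE\bf On the undecidability of the joint}
\bigskip
\centerline{\LARGE\bf convexity of matrix divergences}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A function $G$ of two real variables induces a divergence of matrices by the formula that also produces the Bregman divergences and the quantum $f$-divergences. We prove that no algorithm decides whether this divergence is jointly convex in every dimension, even if $G$ is a symmetric, nonnegative rational function on $[0,1]^2$ that vanishes exactly on the diagonal. Equivalently, the operator concavity of rational functions of two variables, that is, the validity of a concavity theorem of Lieb's type, is undecidable. The jointly convex divergences cannot even be enumerated, so no effective system of certificates covers all of them. As an application, we obtain a concavity inequality that holds for all matrices but fails for a pair of commuting von Neumann algebras.

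\medskip\noindent
{\bf Keywords:} joint convexity, Bregman divergence, Lieb's concavity theorem, undecidability, nonlocal games.\\
{\it Mathematics subject classification: 47A63, 81P45, 03D35}
\end{abstract}

\section{Introduction}

Many measures of dissimilarity between matrices are built from a scalar divergence $G(x,y)$. One evaluates $G$ at the pairs of eigenvalues and weights the results by the overlaps of the eigenvectors. The quantum relative entropy, the $f$-divergences of Petz \cite{Pe86} and the Bregman divergences \cite{PV15} all arise in this way. Their most useful property is joint convexity, which lies behind the strong subadditivity of the von Neumann entropy and the subadditivity of matrix entropies \cite{CT14}. It is therefore natural to ask which scalar divergences give jointly convex matrix divergences.

Pitrik and Virosztek \cite{PV15} proved that the Bregman divergence of $f$ is jointly convex if and only if $X\mapsto(\mathbf{D}f'[X])^{-1}$ is concave. By a theorem of Hansen and Zhang \cite{HZ15}, this means that $(x-y)/(f'(x)-f'(y))$ is an operator concave function of two variables, in the functional calculus of Kor\'anyi \cite{Ko61}. Hansen \cite{Ha06} showed that such functions are exactly those for which the concavity theorem of Lieb \cite{Li73} holds. These results exchange one condition on matrices of all sizes for another, and one would like a criterion that can be read off from the function. In one variable the theory of L\"owner and Kraus \cite{Kr36} provides it: the operator concavity of a rational function is visible from its partial fraction expansion. Homogeneous functions of degree one reduce to this case by taking perspectives \cite{Ef09}. For general functions of two variables there are sufficient conditions, such as the one based on generalized Hessian matrices \cite{Ha97,Ha06}.

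We show that an effective criterion does not exist. The joint convexity of matrix divergences is undecidable, and so is operator concavity in two variables (Theorem \ref{main}). The proof encodes a two-player nonlocal game in a single rational function and then applies the theorem $\mathrm{MIP}^*=\mathrm{RE}$ of Ji, Natarajan, Vidick, Wright and Yuen \cite{JNVWY}.

The closest earlier result known to us is the undecidability of positivity in tensor products of free algebras, due to Mehta, Slofstra and Zhao \cite{MSZ23}. There the input is a noncommutative polynomial. Here it is a commutative function, each tensor factor carries a single matrix and a direction of differentiation, and the measurements of the players have to be recovered from these. Undecidability of trace inequalities for moments of density matrices was recently proved in \cite{DS26}. We point out that our theorem concerns general scalar divergences on a bounded square. It does not settle whether the subfamily of Bregman divergences has a decidable description.

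We write $\bM_n$ for the $n\times n$ complex matrices with the Hilbert--Schmidt inner product, and $\bM_n^{[0,1]}$ for the self-adjoint ones with spectrum in $[0,1]$. Left and right multiplication by $X$ are denoted by $L_X$ and $R_X$, and $\|\cdot\|_1$ is the trace norm. An operator on one factor of a tensor product is identified with its extension by the identity. For a vector $\psi$ in a tensor product, $\rho^A(\psi)$ and $\rho^B(\psi)$ are the reduced densities of $|\psi\rangle\langle\psi|$ on the first and the second factor.

\subsection{Definition and basic properties}

\begin{defi}
Let $X,Y\in\bM_n^{[0,1]}$ have orthonormal eigenbases $(\varphi_j)$, $(\psi_k)$ with eigenvalues $(x_j)$, $(y_k)$. The divergence induced by $G:[0,1]^2\to\R$ is
$$
S_G(X,Y)=\sum_{j,k}|\inner{\varphi_j}{\psi_k}|^2\,G(x_j,y_k)=\inner{I}{G(L_X,R_Y)I}.
$$
\end{defi}

The choice $G(x,y)=f(x)-f(y)-f'(y)(x-y)$ gives the Bregman divergence of $f$. We work with $G=(x-y)^2/h$, where $h$ is positive and symmetric. Since $(L_X-R_Y)I=X-Y$, in this case
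\begin{equation}\label{SG}
S_G(X,Y)=\inner{X-Y}{h(L_X,R_Y)^{-1}(X-Y)},
\end{equation}
which is nonnegative and vanishes only for $X=Y$. For $h=(x-y)/(f'(x)-f'(y))$ this is the symmetrized Bregman divergence, whose joint convexity is equivalent to that of the Bregman divergence itself \cite{HZ15,PV15}. Let $\cR$ be the set of quotients $h=p/q$ of symmetric polynomials $p,q\in\mathbb{Q}[x,y]$ that are positive on $[0,1]^2$.

A function $F$ on $[0,\ell]^2$ is \emph{operator convex} if $(A,B)\mapsto F(A\otimes I,I\otimes B)$ is convex on self-adjoint matrices of all sizes with spectra in $[0,\ell]$. It is \emph{operator concave} if $-F$ is operator convex. A \emph{configuration} consists of such matrices $A,B$, self-adjoint matrices $H,J$ of the same respective sizes, and a vector $\xi$ in the tensor product. For a rational function $F$ whose denominator has no zero on the square, let $\cQ(F)$ be the coefficient of $t^2$ in
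$$
\inner{\xi}{F(A+tH,B+tJ)\,\xi}.
$$
This is linear in $F$ and continuous in the configuration. Thus $F$ is operator convex if and only if $\cQ(F)\ge0$ for every configuration.

We use the notation
$$
\mu=x-y+\ell,\qquad T=A-B+\ell,\qquad D=H-J,\qquad r_\lambda(\mu)=\frac1{\lambda+\mu}\quad(\lambda>0),
$$
and we also write $r_\lambda$ for $r_\lambda(T)$. The spectrum of $T$ lies in $[0,2\ell]$. For a function $\varphi$ of $\mu$ put
$$
U(\varphi)=H\varphi(T)\xi,\qquad C(\varphi)=D\varphi(T)\xi .
$$

\begin{lemma}\label{basic}
For real numbers $M,\beta$ we have
\begin{align}
\cQ\big((M+\beta x)^2r_\lambda(\mu)\big)
&=\big\|r_\lambda^{1/2}\big(Dr_\lambda(M+\beta A)\xi-\beta H\xi\big)\big\|^2 \label{sq1}\\
&=\big\|r_\lambda^{1/2}\big((M+\beta A)C(r_\lambda)-\beta(\lambda+T)U(r_\lambda)\big)\big\|^2. \label{sq2}
\end{align}
Furthermore, $HAr_\lambda\xi=U(1)-(\lambda+\ell-B)U(r_\lambda)$, and for every $\varphi$
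\begin{equation}\label{comm}
\inner{U(\varphi)}{U(1)-(\lambda+T)U(r_\lambda)}=\inner{C(\varphi)}{HAr_\lambda\xi}-\inner{AU(\varphi)}{C(r_\lambda)}.
\end{equation}
\end{lemma}

\begin{proof}
We obtain (\ref{sq1}) by expanding $\inner{v_t}{(\lambda+T+tD)^{-1}v_t}$ with $v_t=(M+\beta A+t\beta H)\xi$. The formula for $HAr_\lambda\xi$ follows from $Ar_\lambda=1-(\lambda+\ell-B)r_\lambda$ and $[H,B]=0$. Together with $JAr_\lambda\xi=A(U(r_\lambda)-C(r_\lambda))$ it gives (\ref{sq2}). Finally,
$$
[H,T]r_\lambda\xi=U(1)-(\lambda+T)U(r_\lambda)\quad\text{and}\quad H[H,T]=H[H,A]=[D,HA].
$$
The matrix element of the last identity between $\varphi(T)\xi$ and $r_\lambda\xi$ is (\ref{comm}).
\end{proof}

\section{Joint convexity has no effective characterization}

The first theorem carries the characterization of the Bregman case over to the divergences (\ref{SG}). Its proof follows the arguments of \cite{PV15} and \cite{HZ15}. The second theorem is the main result.

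\begin{thm}\label{equiv}
Let $h\in\cR$ and $G=(x-y)^2/h$. The following are equivalent.
\begin{enumerate}[(A)]
\item The function $h$ is operator concave on $[0,1]^2$.
\item For all $n$ and $K\in\bM_n$, the map $(X,Y)\mapsto\tr K^*h(L_X,R_Y)K$ is jointly concave on $\bM_n^{[0,1]}\times\bM_n^{[0,1]}$.
\item For all $n$, the divergence $S_G$ is jointly convex on $\bM_n^{[0,1]}\times\bM_n^{[0,1]}$.
\end{enumerate}
\end{thm}

\begin{thm}\label{main}
The set of those $h\in\cR$ that satisfy (A)--(C) is not recursively enumerable, while its complement in $\cR$ is. In particular, no algorithm decides the joint convexity of $S_G$.
\end{thm}

\emph{Proof of Theorem \ref{equiv}:}
Conditions (A) and (B) are equivalent because $h(L_X,R_Y)$ is unitarily equivalent to $h(X\otimes I,I\otimes Y^{T})$ \cite[Thm.~1.1]{Ha06}. The map $(v,P)\mapsto\inner{v}{P^{-1}v}$ is jointly convex and decreasing in $P>0$ \cite[Prop.~4.3]{Ha06}. Hence (B) and (\ref{SG}) give (C).

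Assume (C). Letting $\eps\to0$ in $\eps^{-2}S_G(X+\eps K,X)$, we see that $\inner{K}{h(L_X,R_X)^{-1}K}$ is jointly convex in $X$ and the self-adjoint matrix $K$. Take
$$
X=\begin{bmatrix}A&0\\0&B\end{bmatrix},\qquad K=\begin{bmatrix}0&Z\\Z^*&0\end{bmatrix}.
$$
As $h$ is symmetric, it follows that $\inner{Z}{h(L_A,R_B)^{-1}Z}$ is jointly convex in $(A,B,Z)$. Therefore, for any $K\in\bM_n$,
$$
\inner{K}{h(L_A,R_B)K}=\sup_Z\Big(2\re\inner{K}{Z}-\inner{Z}{h(L_A,R_B)^{-1}Z}\Big)
$$
is a partial supremum of a jointly concave function, and (B) holds.
\hfill$\square$

\subsection{Nonlocal games}

A \emph{game} of size $m$ consists of a rational probability distribution $\pi(k,l)$ on pairs of questions and a rule $w(k,l,i,j)\in\{0,1\}$ for the answers $i,j$. All four indices run through $1,\dots,m$, which can always be arranged by padding. A \emph{strategy} consists of a unit vector $\phi$ in the tensor product of two finite dimensional spaces and of projective measurements $(\mathsf{A}^k_i)_i$ on the first and $(\mathsf{B}^l_j)_j$ on the second factor. It wins with probability
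$$
\sum_{k,l,i,j}\pi(k,l)\,w(k,l,i,j)\inner{\phi}{\mathsf{A}^k_i\mathsf{B}^l_j\phi}.
$$
The \emph{value} of the game is the supremum of these probabilities. We use the following theorem of \cite{JNVWY}.

\begin{quote}
\emph{From a Turing machine one can compute a game whose value is $1$ if the machine halts, and at most $1/2$ otherwise.}
\end{quote}

\begin{prop}
There is an algorithm that, given a game, lists a sequence $h_1,h_2,\ldots\in\cR$ with the following properties.
\begin{enumerate}[(i)]
\item If some strategy wins with probability at least $15/16$, then no member of the sequence is operator concave.
\item If the value of the game is at most $1/2$, then some member of the sequence is operator concave.
\end{enumerate}
\end{prop}

\emph{Proof of Theorem \ref{main}:}
Apply the Proposition to the game of a Turing machine. The machine runs forever if and only if some $h_i$ is operator concave. An enumeration of the operator concave elements of $\cR$ would thus enumerate the machines that do not halt, which is impossible. On the other hand, if $h$ is not operator concave, then by continuity $\cQ(h)>0$ for a configuration with entries in $\mathbb{Q}+i\mathbb{Q}$. Such a configuration can be found by exhaustive search.
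\hfill$\square$

\medskip
The Proposition is proved in Section \ref{red}. It rests on two lemmas, in both of which it is essential that the estimates do not depend on the dimension.

\subsection{Localization of the Hessian}

Let $Z\subset[0,\ell]^2$ be a finite set of points $z=(x_z,y_z)$ for which the numbers $\mu_z=x_z-y_z+\ell$ are distinct. Let $\Sigma$ be a finite set of at least $2|Z|+6$ positive integers, and let $\cV$ be the real span of $1$ and the $r_\lambda$, $\lambda\in\Sigma$. Thus $\cV$ consists of the real rational functions that are bounded at infinity and have only simple poles, all in $-\Sigma$.

Fix products $q,\tilde q,q_0$ of distinct factors $\lambda+\mu$, $\lambda\in\Sigma$, such that $q$ and $\tilde q$ are coprime of degree $|Z|+3$ and $q_0$ has degree $2|Z|$. Put
$$
\chi_z(\mu)=\frac{q(\mu_z)}{q(\mu)}\prod_{z'\ne z}\frac{\mu-\mu_{z'}}{\mu_z-\mu_{z'}},\qquad c_0(\mu)=\frac{\prod_z(\mu-\mu_z)^2}{q_0(\mu)},
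$$
and define $\tilde\chi_z$ like $\chi_z$, with $\tilde q$ in place of $q$. These functions belong to $\cV$, and $\chi_z,\tilde\chi_z$ decay like $\mu^{-4}$. Let
$$
W_0=\mu^2+\sum_{\lambda\in\Sigma}r_\lambda(\mu),\qquad W_1=x^2c_0(\mu),\qquad W_2=\sum_{z\in Z}\chi_z(\mu)\tilde\chi_z(\mu)(x-x_z)^4 .
$$
Since $\partial_x+\partial_y$ annihilates $\mu$, we have
\begin{equation}\label{flat}
(\partial_x+\partial_y)^2W_i=0\quad\text{at every point of }Z\qquad(i=0,1,2).
\end{equation}
For a configuration, put $A_z=A-x_z$, $B_z=B-y_z$, $\psi_z=U(\chi_z)$ and
\begin{align*}
s^2&=\cQ(W_0)=\|C(1)\|^2+\sum_{\lambda\in\Sigma}\|r_\lambda^{1/2}C(r_\lambda)\|^2,\qquad u=\|H\xi\|+s,\\
\Delta&=\sum_{\varphi}\Big\|U(\varphi)-\sum_z\varphi(\mu_z)\psi_z\Big\|^2+\sum_z\big(\|A_z\psi_z\|^2+\|B_z\psi_z\|^2\big),
\end{align*}
where $\varphi$ runs through $1$ and the $r_\lambda$, $\lambda\in\Sigma$.

\begin{lemma}\label{local}
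For each $v\in\cV$,
\begin{equation}\label{apriori}
C(v)=O(s),\qquad U(v)=O(u),\qquad \cQ(x^2v(\mu))=\re\inner{U(1)}{U(v)}+O(su),
\end{equation}
with constants independent of the configuration. Moreover, for every $\eps>0$ there are positive integers $K_0,K_1,K_2$ such that $W=K_0W_0+K_1W_1+K_2W_2$ satisfies
\begin{equation}\label{pin}
\cQ(W)\ge\eps^{-1}(\Delta+s^2)-\eps\|H\xi\|^2
\end{equation}
for every configuration.
\end{lemma}

\begin{proof}
The estimate of $C(v)$ is clear. With $\varphi=r_\lambda$, identity (\ref{comm}) gives
$$
\lambda\|U(r_\lambda)\|^2\le\|U(r_\lambda)\|\,\|U(1)\|+O(s)\big(\|U(1)\|+\|U(r_\lambda)\|\big),
$$
so $U(r_\lambda)=O(u)$. Consequently, the right hand side of (\ref{comm}) is $O(su)$ for every $\varphi\in\cV$. By (\ref{sq2}) with $M=0$ and $\beta=1$,
$$
\cQ(x^2r_\lambda(\mu))=\inner{U(r_\lambda)}{(\lambda+T)U(r_\lambda)}+O(su)=\re\inner{U(1)}{U(r_\lambda)}+O(su).
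$$
As $\cQ(x^2)=\|U(1)\|^2$, this proves (\ref{apriori}).

Next we compute $\cQ(W_2)$. We have $A_z=B_z+(T-\mu_z)$ and $[H,B]=0$. Hence, if $\varphi$ and $\mu^j\varphi$ lie in $\cV$, then
\begin{equation}\label{binom}
HA_z^j\varphi(T)\xi=\sum_{i=0}^j\binom ji B_z^{j-i}\,U\big((\mu-\mu_z)^i\varphi\big)=O(u).
\end{equation}
The summand of $W_2$ that belongs to $z$ contributes the coefficient of $t^2$ in
$$
\inner{\chi_z(T+tD)\xi}{(A_z+tH)^4\,\tilde\chi_z(T+tD)\xi}.
$$
If $\chi_z=\sum a_\lambda r_\lambda$, then
$$
\chi_z(T+tD)\xi=\chi_z(T)\xi-t\sum a_\lambda r_\lambda C(r_\lambda)+t^2\sum a_\lambda r_\lambda Dr_\lambda C(r_\lambda)+\cdots,
$$
and likewise for $\tilde\chi_z$. By (\ref{binom}), each term that contains a first order coefficient of one of these two expansions is $O(su)$. The second order coefficient of the displayed expansion contributes
$$
\sum a_\lambda\inner{r_\lambda C(r_\lambda)}{(H-J)A_z^4\,(r_\lambda\tilde\chi_z)(T)\xi}.
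$$
If $a_\lambda\neq0$, then $r_\lambda\tilde\chi_z$ and $\mu^4r_\lambda\tilde\chi_z$ lie in $\cV$, because $q$ and $\tilde q$ are coprime. The part with $H$ is therefore $O(u)$ by (\ref{binom}). The part with $J$ equals $A_z^4\big(U(r_\lambda\tilde\chi_z)-C(r_\lambda\tilde\chi_z)\big)=O(u)$. The same argument applies with $\chi_z$ and $\tilde\chi_z$ interchanged. We conclude that
\begin{equation}\label{QW2}
\cQ(W_2)=\sum_z\sum_{i+j+k=2}\re\inner{HA_z^i\chi_z(T)\xi}{A_z^jHA_z^k\tilde\chi_z(T)\xi}+O(su).
\end{equation}

Let $\mathcal{K}\subset\R^3$ be the closure of the set of triples
$$
(g_0,g_1,g_2)=\big(\cQ(W_0),\ \cQ(W_1),\ \cQ(W_2)-\Delta/2\big)
$$
taken over all configurations with $\|H\xi\|^2+s^2=1$. The estimates above show that $\mathcal{K}$ is compact. We claim that on $\mathcal{K}$
\begin{equation}\label{claim}
g_0=0\ \Rightarrow\ g_1\ge0,\qquad g_0=g_1=0\ \Rightarrow\ g_2\ge0 .
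\end{equation}
Take a sequence of configurations whose triples converge to a point with $g_0=0$, and pass to an ultraproduct of the Hilbert spaces. The bounded sequences $A,B,T$ and $U(\varphi)$ define operators and vectors there, which we denote by the same symbols. The terms $O(su)$ disappear.

Let $\mathcal{T}$ be the compression of $T$ to the complex span of the vectors $U(\varphi)$, $\varphi\in\cV$. It is self-adjoint with spectrum in $[0,2\ell]$, and (\ref{comm}) says that $(\lambda+\mathcal{T})U(r_\lambda)=U(1)$. Thus
$$
U(\varphi)=\varphi(\mathcal{T})U(1)\quad(\varphi\in\cV),\qquad g_1=\inner{U(1)}{c_0(\mathcal{T})U(1)}\ge0 .
$$
If $g_1=0$, then the spectral measure of $U(1)$ is supported on the numbers $\mu_z$. Hence $U(\varphi)=\sum_z\varphi(\mu_z)\psi_z$ for all $\varphi\in\cV$, and the first sum in $\Delta$ vanishes. By (\ref{binom}) and (\ref{QW2}),
$$
g_2=\sum_z\inner{\psi_z}{\big(A_z^2+2A_zB_z+3B_z^2-\tfrac12A_z^2-\tfrac12B_z^2\big)\psi_z}\ge0,
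$$
since $A_z$ and $B_z$ commute and $\frac12a^2+2ab+\frac52b^2\ge0$. This proves (\ref{claim}).

Let $\eps'>0$. By (\ref{claim}), the compact subsets of $\mathcal{K}$ defined by $g_0=0$ and $g_2+Kg_1\le-\eps'$ decrease to the empty set as $K\to\infty$. Fix a positive integer $K$ for which this set is empty. The same reasoning then gives a positive integer $K'$ with $g_2+Kg_1+K'g_0>-\eps'$ on all of $\mathcal{K}$. By homogeneity in $\xi$,
$$
\cQ(W_2+KW_1+K'W_0)\ge\Delta/2-\eps'(\|H\xi\|^2+s^2)
$$
for every configuration. (If $u=0$, all terms vanish.) Choose an integer $K_2\ge2/\eps$ and put $\eps'=\eps/K_2$. Multiplying by $K_2$ and adding a large multiple of $\cQ(W_0)=s^2$ gives (\ref{pin}).
\end{proof}

\subsection{A criterion for the equality of reduced densities}

The next lemma needs no bound on $H$ and $J$. Its proof cuts their spectra by a randomly shifted partition, a rounding device in the spirit of \cite{Co76,Vi22}.

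\begin{lemma}\label{balance}
Consider a sequence of the following data on tensor products of two finite dimensional spaces: a self-adjoint $H$ and mutually orthogonal projections $P_1,P_2$ on the first factor, a self-adjoint $J$ and a projection $Q$ on the second, vectors $\zeta_1,\zeta_2$, and a number $M$. Put $\psi_i=H\zeta_i$ and $c_i=M(H-J)\zeta_i$. Assume that along the sequence
$$
M\to\infty,\qquad \limsup\|\psi_i\|\le1,\qquad \sup\|c_i\|<\infty,\qquad \|\psi_i-P_iQ\psi_i\|\to0 .
$$
Then for every real $\gamma$
$$
|\gamma|\limsup\|\rho^B(\psi_1)-\rho^B(\psi_2)\|_1\le\limsup\big(\|P_1Qc_2-\gamma\psi_1\|+\|P_2Qc_1-\gamma\psi_2\|\big).
$$
If $P_1,P_2$ act on the second factor and $Q$ on the first, the same holds with $\rho^A$.
\end{lemma}

\begin{proof}
Fix $\tau>1$ and put $\delta=\tau/M$, which is eventually less than $1$. The constants in $O(\cdot)$ do not depend on $\tau$, and $o(1)$ refers to the limit along the sequence for fixed $\tau$.

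For $\vartheta\in[0,1)$, cut $\R\setminus\{0\}$ into intervals at the points $\pm e^{\delta(k+\vartheta)}$, $k\in\mathbb{Z}$. Let $E_r$ and $E'_r$ be the spectral projections of $H$ and $J$ for the $r$th interval, and let $\Pi=\sum_rE_rE'_r$. If $a\neq0$, then $a$ and $b$ fail to lie in a common interval for a set of $\vartheta$ of measure at most $2|a-b|/(\delta|a|)$. Expanding $\zeta_i$ in a joint eigenbasis of $H$ and $J$, we get
$$
\int_0^1\|(1-\Pi)\psi_i\|^2\,\mathrm{d}\vartheta\le\frac2\delta\,\|H\zeta_i\|\,\|(H-J)\zeta_i\|=O(\tau^{-1}).
$$
Fix $\vartheta$ such that $\|(1-\Pi)\psi_i\|^2=O(\tau^{-1})$ for both $i$.

Let $\tilde Q=\sum_rE'_rQE'_r$, and let $\hat Q$ be its spectral projection for $[1-\tau^{-1/2},1]$. Both commute with every $E'_r$. For $v$ in the range of $\Pi$ we have
\begin{equation}\label{pinch}
\|(1-Q)v\|^2=\langle v,(1-\tilde Q)v\rangle.
\end{equation}
Therefore $\|(1-\hat Q)\Pi\psi_i\|^2\le\tau^{1/2}\|(1-Q)\Pi\psi_i\|^2$, and the vectors $\phi_i=\hat Q\Pi\psi_i$ satisfy
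$$
\phi_i=\psi_i+O(\tau^{-1/4})+o(1).
$$
Let $Y$ be the sign of $\rho^B(\phi_1)-\rho^B(\phi_2)$. It is a self-adjoint contraction on the second factor, it commutes with every $E'_r$, and $Y=\hat QY\hat Q$. So $Y\phi_i$ lies in the ranges of $\Pi$ and $\hat Q$, and (\ref{pinch}) gives $(1-Q)Y\phi_i=O(\tau^{-1/4})$. Since $Y$ commutes with $P_i$, it follows that
\begin{equation}\label{Yloc}
Y\psi_i=P_iQY\psi_i+O(\tau^{-1/4})+o(1).
\end{equation}

Let $t_r$ be the endpoint of the $r$th interval that is closer to $0$, and put
$$
\hat J=\sum_rt_rE'_r,\qquad Y'=M\sum_rt_r^{-1}E'_r[J-t_r,Y]E'_r .
$$
Then $\|Y'\|\le4\tau$ and $M[J,\hat JY]=\hat JY'\hat J$. Also $\hat J\zeta_i=\psi_i+o(1)$, because $J\zeta_i=\psi_i-c_i/M$ and $\delta\to0$. The self-adjoint operator $\hat JY$ commutes with $H$, so
$$
\langle\hat JY\zeta_1,c_2\rangle-\langle c_1,\hat JY\zeta_2\rangle=M\langle\zeta_1,[J,\hat JY]\zeta_2\rangle=\inner{\psi_1}{Y'\psi_2}+o(1)=o(1).
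$$
In the last step we used $P_1Y'P_2=0$. With (\ref{Yloc}) this becomes
$$
\inner{Y\psi_1}{P_1Qc_2}-\inner{P_2Qc_1}{Y\psi_2}=O(\tau^{-1/4})+o(1).
$$
On the other hand, by the choice of $Y$,
$$
\inner{Y\psi_1}{\psi_1}-\inner{\psi_2}{Y\psi_2}=\|\rho^B(\psi_1)-\rho^B(\psi_2)\|_1+O(\tau^{-1/4})+o(1).
$$
Multiply the second relation by $\gamma$, subtract the first, take the upper limit, and let $\tau\to\infty$. This proves the inequality.

For the last assertion, interchange $H$ and $J$. This changes $\psi_i$ by $o(1)$ and $c_i$ to $-c_i$, so it suffices to replace $\gamma$ by $-\gamma$.
\end{proof}

\section{The function associated with a game}\label{red}

We now prove the Proposition. Fix a game of size $m$ and put $g=500m$. The construction depends on integer parameters
\begin{equation}\label{param}
N\ge m+3,\qquad d\ge N(m+1)^2,\qquad K_0,K_1,K_2\ge1 .
\end{equation}
Let $\ell=Nd$. The questions and answers are encoded by the numbers
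$$
x_0=0,\qquad x_{ki}=kd+(m+1)i,\qquad y_{lj}=\ell-l-j/d\qquad(1\le k,l,i,j\le m).
$$
Let $Z^+$ consist of the points $(x_0,y_{lj})$ and $(x_{ki},y_{lj})$, let $Z^-$ be its mirror image in the diagonal, and let $Z=Z^+\cup Z^-$. On $Z^+$ the function $\mu$ takes the distinct values $l+j/d$ and $kd+(m+1)i+l+j/d$, all at most $(m+1)d$. At the mirror points it takes the values $2\ell-\mu$. So Lemma \ref{local} applies to $Z$, with
$$
\Sigma=\{1,\dots,m\}\cup\{pd:\ 1\le p\le2|Z|+6\}.
$$
Let $\Sigma_0\subset\Sigma$ consist of the following numbers $\lambda$, to each of which we attach two constants $\nu_\lambda,\beta_\lambda$:
\begin{align*}
\lambda&=pd\quad(1\le p\le2m+2):&\nu_\lambda&=Nd^3,&\beta_\lambda&=\frac1{(m+1)d}\sum_{k=0}^m\frac1{p+k},\\
\lambda&=p\quad(1\le p\le m):&\nu_\lambda&=d,&\beta_\lambda&=\frac1{m(m+1)}\sum_{l=1}^m\frac1{p+l}.
\end{align*}
Put $v=\sum_zV_z\chi_z$, where
$$
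V_z=\begin{cases}
gm(m+1)\,\pi(k,l)\big(\tfrac34-w(k,l,i,j)\big)&\text{if }z=(x_{ki},y_{lj}),\\
0&\text{if }z=(x_0,y_{lj}),\\
g/8&\text{if }z\in Z^-.
\end{cases}
$$
With $W=K_0W_0+K_1W_1+K_2W_2$, define
\begin{equation}\label{F}
F(x,y)=\sum_{\lambda\in\Sigma_0}\nu_\lambda\frac{(M+\beta_\lambda x)^2}{\lambda+\mu}+x^2v(\mu)+W(x,y).
\end{equation}
The integer $M\ge d$ is computed from the other data in Section \ref{compl}. Finally, compute an integer $N_0$ for which
\begin{equation}\label{h}
h(x,y)=N_0-F(\ell x,\ell y)-F(\ell y,\ell x)
\end{equation}
is positive on $[0,1]^2$. Then $h\in\cR$. The algorithm lists these functions for all parameters (\ref{param}).

\begin{remark}
In a configuration with $\cQ(F)<0$, the term $W$ confines the joint spectrum to small neighbourhoods of the points of $Z$. The first sum in (\ref{F}) forces the parts of the vector $H\xi$ that belong to different questions to be nearly unitary copies of one state. The term $x^2v$ then evaluates the game on this state.
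\end{remark}

\subsection{A good strategy destroys convexity}\label{compl}

Let a strategy win with probability at least $15/16$. Adjoin to the first space a register with basis $\ket0$, $\ket{k,i}$, and to the second space a register with basis $\ket{l,j}$. Let $A$ and $B$ be diagonal in these bases, with eigenvalues $x_0,x_{ki}$ and $y_{lj}$. Let $P_0,P_k,Q_l$ be the projections onto the labels $0$, $(k,\cdot)$ and $(l,\cdot)$. Consider the isometries
$$
\Omega\eta=\frac1{\sqrt{m+1}}\Big(\ket0\otimes\eta+\sum_{k,i}\ket{k,i}\otimes\mathsf{A}^k_i\eta\Big),\qquad
\Omega'\eta=\frac1{\sqrt m}\sum_{l,j}\ket{l,j}\otimes\mathsf{B}^l_j\eta ,
$$
and complete the configuration by
$$
\xi=(\Omega\otimes\Omega')\phi,\qquad H=I+\frac{\Omega\Omega^*}{M},\qquad J=I-\frac{\Omega'\Omega'^*-I}{(m+1)M}.
$$
Then $\Gamma=MD$ does not depend on $M$, and $\|\Gamma\|\le1$.

By (\ref{sq1}), the summand of (\ref{F}) with index $\lambda$ contributes
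\begin{equation}\label{cost}
\nu_\lambda\big\|r_\lambda^{1/2}(\Gamma r_\lambda\xi-\beta_\lambda\xi)\big\|^2+O(1/M)
\end{equation}
to $\cQ(F)$. Put $a_p=\sum_{k=0}^mP_k/(p+k)$ and $b_p=P_0\sum_lQ_l/(p+l)$. We have
$$
\Omega^*P_k\Omega=\frac{I}{m+1},\qquad \Omega'^*Q_l\Omega'=\frac Im,\qquad P_0\Omega\Omega^*P_0=\frac{P_0}{m+1},
$$
and therefore
$$
\Gamma a_p\xi=d\beta_{pd}\,\xi,\qquad P_0\Gamma b_p\xi=\beta_pP_0\xi .
$$
For $\lambda=pd$ we have $\|d\,r_\lambda-a_p\|\le(m+1)^2/d$ and $r_\lambda\le1/d$. So the main term of (\ref{cost}) is at most $N(m+1)^4/d^2\le1$. For $\lambda=p$ we have $\|r_\lambda-b_p\|\le m/d$, so the range of $P_0$ contributes at most $m^2/d\le1$. On its complement $r_\lambda\le1/d$, which contributes at most $4$.

For the mirrored function $F^\top(x,y)=F(y,x)$, the operator $T$ is replaced by $2\ell-T\ge\ell$, and $\Gamma$ by $-\Gamma$. Now $r_\lambda\le1/\ell$, so the main term of (\ref{cost}) is at most $\nu_\lambda\ell^{-1}(\ell^{-1}+\beta_\lambda)^2\le4$ for every $\lambda\in\Sigma_0$. Altogether, these main terms contribute at most $5(2m+2)+9m\le29m$ to $\cQ(F+F^\top)$.

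In the remaining terms we replace $H$ and $J$ by $I$, with an error $O(1/M)$. For $H=J=I$ the form $\cQ$ is half the expectation of the second derivative in the direction $(1,1)$. By (\ref{flat}), $W$ and $W^\top$ contribute nothing. The point $(x_{ki},y_{lj})$ has weight $\langle\phi,\mathsf{A}^k_i\mathsf{B}^l_j\phi\rangle/(m(m+1))$ in $\xi$. Hence $x^2v$ contributes at most $g(\frac34-\frac{15}{16})$, and its mirror image contributes $g/8$. Thus
$$
\cQ(F+F^\top)\le29m-\frac g{16}+\frac cM .
$$

The constant $c$ can be computed from the game and the parameters (\ref{param}), independently of the strategy. Indeed, for the squares the error is explicit in (\ref{sq1}). By partial fractions, $\cQ(x^2v+W)$ is a finite explicit combination of expectations of products of $A$, $B$, resolvents, and two factors from $\{H,J\}$, and $\|H-I\|,\|J-I\|\le1/M$. We let $M$ be the least integer with $M\ge\max(c,d)$. Then $\cQ(F+F^\top)<0$, so $h$ is not operator concave. This proves (i).

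\subsection{A small value implies convexity}

Assume that the value of the game is at most $1/2$. We show that $F$ is operator convex for some parameters. Then so is $F^\top$, and (ii) follows.

Suppose the contrary. Fix $N$ and let $d\to\infty$. For each $d$, take $K_0,K_1,K_2$ from Lemma \ref{local} for a small number $\eps=\eps(d)$, and take a configuration with $\cQ(F)<0$. The first sum in (\ref{F}) makes a nonnegative contribution. Hence (\ref{apriori}) and (\ref{pin}) show that $H\xi\ne0$ if $\eps$ is small. We normalize so that $\psi=H\xi$ is a unit vector. Then $\Delta+s^2\le c'\eps$, where $c'$ depends on $N$ and $d$ but not on $\eps$ or $M$.

All data except $W$ and $M$ are fixed before $\eps$ is chosen. We may therefore take $\eps(d)$ so small that all errors below that are caused by $\Delta$, $s$ and $\eps$ tend to $0$, even after multiplication by $\nu_\lambda$. From now on, $o(1)$ refers to $d\to\infty$ for fixed $N$, and the constants in $O(\cdot)$ depend only on $m$.

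Let $P_0,P_{ki}$ and $Q_{lj}$ be the spectral projections of $A$ and $B$ for the intervals of radius $1/(3d)$ around $x_0,x_{ki}$ and $y_{lj}$. Put
$$
P_k=\sum_iP_{ki},\qquad Q_l=\sum_jQ_{lj},\qquad Q=\sum_lQ_l .
$$
For $z\in Z$, let $E_z$ be the joint spectral projection of $(A,B)$ for the square of the same radius around $z$. The $E_z$ are mutually orthogonal, and for $z\in Z^-$ they are orthogonal to $Q$ and to all $P_k$. The smallness of $\Delta$ gives
$$
\psi_z=E_z\psi+o(1),\qquad \sum_z\|\psi_z\|^2=1+o(1),\qquad (\lambda+T)U(r_\lambda)=\psi+o(1).
$$
By (\ref{apriori}), $\cQ(x^2v)=\sum_zV_z\|\psi_z\|^2+o(1)$. Put $e_\lambda=MC(r_\lambda)-\beta_\lambda\psi$. Using (\ref{sq2}), $\cQ(W)\ge-\eps$ and $V_z\ge-gm^2/2$, we deduce from $\cQ(F)<0$ that
\begin{equation}\label{neg}
\limsup_{d\to\infty}\sum_zV_z\|\psi_z\|^2\le0
\end{equation}
and that, for large $d$,
\begin{equation}\label{resid}
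\nu_\lambda\inner{e_\lambda}{r_\lambda e_\lambda}\le gm^2\qquad(\lambda\in\Sigma_0).
\end{equation}

\emph{The questions of the first player.} For $0\le k\le m$ consider
$$
\theta_k(t)=\prod_{p=1}^{2m+2}\frac{p+k}{p+t}\ \prod_{\substack{0\le k'\le m\\k'\ne k}}\frac{t-k'}{k-k'}\ \prod_{k'=0}^m\frac{2N-k'-t}{2N-k'-k}=\sum_{p=1}^{2m+2}\frac{a_{kp}}{p+t}.
$$
For $0\le k'\le m$ we have $\theta_k(k')=\delta_{kk'}$ and $\theta_k(2N-k')=0$. The residues satisfy $a_{kp}=O(1)$, uniformly in $N$. Let $\varphi_k(\mu)=\theta_k(\mu/d)=\sum_pa_{kp}\,d\,r_{pd}(\mu)$. Each $\mu_z/d$ tends to one of the numbers $k'$ if $z\in Z^+$, and to one of the numbers $2N-k'$ if $z\in Z^-$. Together with the definition of $\beta_{pd}$, this gives
$$
U(\varphi_k)=P_kQ\psi+o(1),\qquad MC(\varphi_k)=\frac{\psi}{m+1}+\sum_pa_{kp}\,d\,e_{pd}.
$$
We have $d\,r_{pd}\ge1/(p+2N)$, and $d\,r_{pd}\ge1/(p+m+2)$ on the range of each $P_{k'}Q$. By (\ref{resid}), the vectors $d\,e_{pd}$ stay bounded, and $P_{k'}Q\,d\,e_{pd}=O(N^{-1/2})$. We apply Lemma \ref{balance} to $\varphi_0(T)\xi$ and $\varphi_k(T)\xi$, with the projections $P_0,P_k,Q$ and $\gamma=1/(m+1)$. The result is
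\begin{equation}\label{alice}
\|\rho^B(P_kQ\psi)-\rho^B(P_0Q\psi)\|_1\le O(N^{-1/2})+o(1)\qquad(1\le k\le m).
\end{equation}

\emph{The questions of the second player.} Cauchy matrices are invertible, so there are functions $\varphi'_l=\sum_{p=1}^mb_{lp}r_p$ with $\varphi'_l(l')=\delta_{ll'}$ for $1\le l,l'\le m$. They do not depend on $d$ and they vanish at infinity. Hence
$$
U(\varphi'_l)=P_0Q_l\psi+o(1),\qquad MC(\varphi'_l)=\frac{\psi}{m(m+1)}+\sum_pb_{lp}e_p .
$$
We have $d\,r_p\ge1/(1+2N)$, and $r_p\ge1/(2m+2)$ on the range of $P_0Q$. By (\ref{resid}), the vectors $e_p$ stay bounded, and $P_0Qe_p=o(1)$. The second form of Lemma \ref{balance}, with the projections $Q_l,Q_{l'},P_0$ and $\gamma=1/(m(m+1))$, gives
\begin{equation}\label{bob}
\|\rho^A(P_0Q_l\psi)-\rho^A(P_0Q_{l'}\psi)\|_1=o(1).
\end{equation}

\emph{The strategy.} For any two vectors $\eta,\eta'$ there is a unitary $\mathsf{U}$ on the first factor with
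$$
\|\eta-\mathsf{U}\eta'\|^2\le\|\rho^B(\eta)-\rho^B(\eta')\|_1,
$$
by Uhlmann's theorem \cite{Uh76} and the Powers--St{\o}rmer inequality \cite{PS70}. The same holds with the factors interchanged. Put $\phi=P_0Q\psi$ and note that $\rho^A(\phi)=\sum_l\rho^A(Q_l\phi)$. Write $\approx$ for equality up to $O(N^{-1/4})+o(1)$. By (\ref{alice}) and (\ref{bob}), there are unitaries $\mathsf{U}_k$ on the first and $\mathsf{U}'_l$ on the second factor with
$$
P_kQ\psi\approx\mathsf{U}_k\phi,\qquad Q_l\phi\approx m^{-1/2}\mathsf{U}'_l\phi .
$$
It follows that $P_kQ_l\psi\approx m^{-1/2}\mathsf{U}_k\mathsf{U}'_l\phi$. So for $z=(x_{ki},y_{lj})$,
$$
\|\psi_z\|^2\approx\frac1m\inner{\phi}{(\mathsf{U}_k^*P_{ki}\mathsf{U}_k)(\mathsf{U}_l'^*Q_{lj}\mathsf{U}'_l)\,\phi}.
$$
The sum of the left hand sides over $i,j$ is $\approx\|\phi\|^2/m$, and $\sum_{z\in Z^+}\|\psi_z\|^2\approx(m+1)\|\phi\|^2$.

For each question, the projections in parentheses are mutually orthogonal. Completing them to projective measurements can only increase the winning probability, which is at most $1/2$. Therefore, up to $O(N^{-1/4})+o(1)$,
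$$
\sum_zV_z\|\psi_z\|^2\ge gm(m+1)\Big(\frac34-\frac12\Big)\frac{\|\phi\|^2}m+\frac g8\sum_{z\in Z^-}\|\psi_z\|^2\ge\frac g8 .
$$
If $N$ was chosen large enough in terms of $m$, this contradicts (\ref{neg}). The Proposition is proved.
\hfill$\square$

\section{An application: dimension bounds and commuting algebras}

By Theorem \ref{main}, no effectively listable family of sufficient conditions accounts for all jointly convex divergences. Tests in bounded dimension do not suffice either.

\begin{cor}
\begin{enumerate}[(i)]
\item There is no computable function $n:\cR\to\mathbb{N}$ such that the joint convexity of $S_{(x-y)^2/h}$ in dimension $n(h)$ implies its joint convexity in all dimensions.
\item If ZFC is consistent, there is an $h\in\cR$ for which $S_{(x-y)^2/h}$ is jointly convex in all dimensions, but ZFC does not prove this.
\end{enumerate}
\end{cor}

\begin{proof}
In a fixed dimension, (\ref{SG}) is a rational function of the real and imaginary parts of the entries. Its convexity is decidable by Tarski's theorem \cite{Ta51}, so a function as in (i) would contradict Theorem \ref{main}.

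For (ii), the functions $h$ for which ZFC proves joint convexity can be enumerated. A failure of convexity has a finite rational witness, so by consistency all of these functions give jointly convex divergences. By Theorem \ref{main}, they do not exhaust the set of such functions.
\end{proof}

In one variable, concavity for matrices of all sizes implies concavity for all bounded operators, and Lieb's theorem extends to von Neumann algebras \cite{Ar76}. For general functions of two variables, the corresponding principle is false.

\begin{thm}\label{vN}
There is an $h\in\cR$ that satisfies (A)--(C), and there are commuting von Neumann algebras $\mathcal{M},\mathcal{N}$ on a Hilbert space, such that $(A,B)\mapsto h(A,B)$ is not concave on the self-adjoint pairs in $\mathcal{M}\times\mathcal{N}$ with spectra in $[0,1]$.
\end{thm}

\begin{proof}
By \cite{JNVWY}, there is a game of value at most $1/2$ that can be won with probability arbitrarily close to $1$ if the two families of projective measurements are only required to commute on a common Hilbert space $\mathcal{H}$. Part (ii) of the Proposition gives an operator concave $h$ of the form (\ref{h}) for this game.

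The computation in Section \ref{compl} uses only that the operators of the two players commute, and its constant $c$ does not depend on the strategy. We carry it out on $\C^{m^2+1}\otimes\C^{m^2}\otimes\mathcal{H}$ for a commuting strategy that wins with probability at least $15/16$. Let $\mathcal{M}$ be generated by the matrices on the first register and the $\mathsf{A}^k_i$, and let $\mathcal{N}$ be generated by the matrices on the second register and the $\mathsf{B}^l_j$. Then $A,H\in\mathcal{M}$, $B,J\in\mathcal{N}$ and $\cQ(F+F^\top)<0$. The inequality persists when the spectra of $A$ and $B$ are moved slightly into $(0,\ell)$. After rescaling by $\ell$, it shows that $h$ is not concave on $\mathcal{M}\times\mathcal{N}$.
\end{proof}

\end{document}
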